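\documentclass[10pt,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{booktabs,cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tmv}{t_{\mathrm{mv}}}
\newcommand{\ttr}{t_{\mathrm{tr}}}
\newcommand{\tcz}{t_{\mathrm{CZ}}}
\newcommand{\Ntr}{N_{\mathrm{tr}}}
\newcommand{\Nx}{N_{\mathrm{xtalk}}}

\title{CORAL: A Zoned Architecture and Compiler with Optimal Cube-Root Execution Time for Atom Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
Atom transport dominates the running time of large neutral-atom circuits. Fast zoned compilers such as ZAP reduce it heuristically, and the best guarantee we know for an arbitrary stage of gates on $N$ atoms, using standard acousto-optic deflector (AOD) transfers, is $O(\sqrt N)$ time. We present CORAL, an elongated zoned array and a deterministic near-linear-time compiler that lower the exponent from $1/2$ to $1/3$. Under ZAP's acceleration-limited motion model, a circuit with $m_\ell$ two-qubit gates in stage $\ell$ runs in time $O(\sum_\ell (m_\ell\log 2m_\ell)^{1/3})$, with one crossed AOD, at most $6N$ static traps and no crosstalk. This is worst-case optimal, up to a constant, for every gate count and every depth of at least three. Already on the random 3-regular benchmark, every compiler on every planar layout needs time $\Omega((N\log N)^{1/3})$. With a budget of $r\ge12$ transfers per atom, the optimum is of order $(N\log N)^{1/3}N^{\Theta(1/r)}$. Compilers that carry atoms directly to their gates are therefore polynomially suboptimal in both execution time and log-fidelity. The results are proved analytically, and the advantage they establish is asymptotic.
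\end{abstract}

\section{Introduction}

Neutral-atom processors connect distant qubits by carrying atoms to one another in optical tweezers~\cite{blu22}. Zoned processors also keep idle atoms away from the entangling laser~\cite{blu24}. Both features are paid for in transport time, during which the whole register dephases. How this time grows with the size of the processor is thus a central question for architecture and compiler design.

ZAP, by Huang \emph{et al.}~\cite{zap}, showed that a deterministic single-pass compiler can match or exceed the quality of slower compilers~\cite{enola,zac,powermove}. Later compilers shorten the schedules further~\cite{ids,neat}. These results are empirical and do not say how far the schedules are from the optimum. The known guarantees stop at the square root of the number $N$ of atoms. Permuting a square array takes $\Theta(\sqrt N\log N)$ AOD steps in the worst case~\cite{const}, and a line of atoms can be permuted in $O(\sqrt N)$ physical time~\cite{xu}.

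To pass this barrier, we introduce CORAL (\underline{C}ube-root \underline{O}ptimal \underline{R}outing of \underline{A}tom \underline{L}ayers). Its starting point is that selecting atoms and moving them depend on different dimensions of the array. With $h$ rows and $w$ columns, any subset of the atoms can be loaded row by row in time $O(h)$ and then shifted as a whole in time $O(\sqrt w+\sqrt h)$. A switching network pairs up the atoms using $O(\log N)$ such shifts, whose horizontal lengths decrease geometrically. The total is $O(h\log N+\sqrt w)$. With $wh=\Theta(N)$, the choice $w\approx(N\log N)^{2/3}$ makes this $O((N\log N)^{1/3})$.

The contributions are the following.
\begin{itemize}
\item \textbf{Cube-root execution time.} A stage with $m$ gates costs $O((m\log 2m)^{1/3})$ amortized time, whatever the size of the register. A circuit with $G$ two-qubit gates compiles in time $O(G\log G+G\log^2N)$ (Theorem~\ref{thm:upper}).
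\item \textbf{Optimality over compilers and layouts.} We prove matching lower bounds for random 3-regular circuits and for random circuits of any depth $L\ge3$. The layout and initial mapping may be tailored to the circuit (Theorems~\ref{thm:cubic} and~\ref{thm:deep}).
\item \textbf{The trade-off with transfers and field of view.} We determine how the optimum depends on both resources, up to the constant in one exponent. Any compiler that uses a bounded number of transfers per gate loses a polynomial factor (Theorem~\ref{thm:cubic} and Corollary~\ref{cor:fid}).
\end{itemize}

Sec.~\ref{sec:bg} fixes notation, Sec.~\ref{sec:hw} gives the hardware model and the array, and Sec.~\ref{sec:fid} relates fidelity to time. Sec.~\ref{sec:comp} constructs the compiler. Secs.~\ref{sec:setup} and~\ref{sec:res} evaluate it by proof; we report no experiments or simulations. Sec.~\ref{sec:rel} covers related work, and Sec.~\ref{sec:concl} discusses the limits of the results.

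\section{Background}\label{sec:bg}

A circuit consists of single-qubit gates and $G$ controlled-Z (CZ) gates on $N$ qubits. We assume that each qubit takes part in a CZ gate, so $N\le2G$. A \emph{stage} is a nonempty set of CZ gates on disjoint qubits. As in~\cite{zap}, single-qubit gates are individually addressed and can run in the storage zone. Those between two stages form one parallel layer of constant duration. They affect none of our bounds on execution time, and from now on ``gate'' means CZ gate.

A program \emph{executes} a circuit if each qubit stays in one atom and the program applies exactly the gates of the circuit, in the prescribed order on each qubit. A circuit that contains only CZ gates may be executed in any order.

Logarithms written $\log$ have base two, and lengths are in micrometers. Constants in asymptotic notation depend only on hardware parameters. Compilation time is measured on a word RAM. We write
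\begin{align}
F(m)&=(m\log 2m)^{1/3},\\
B(N,W)&=(N\log N)^{1/3}+\frac{N\log N}{W}.
\end{align}
Here $W$ is the \emph{field of view}: the side of an axis-parallel square that the atoms never leave. We allow $W=\infty$. On $m\ge1$ the function $F$ is increasing. It is also concave, being the geometric mean of the concave functions $m$, $\log2m$ and $1$.

\section{Hardware Constraints}\label{sec:hw}

\subsection{SLM and AOD}

We formalize the hardware assumed by zoned compilers~\cite{nalac,zac,zap,neat}. A spatial light modulator (SLM) provides fixed traps in the plane. One crossed AOD provides horizontal and vertical \emph{lines}, with a trap at every intersection of active lines. An atom is \emph{static} in an SLM trap and \emph{mobile} in an AOD trap. The entanglement zone is an axis-parallel rectangle, which may cover the whole array. A \emph{layout} is a choice of SLM traps and of this rectangle.

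A program is a sequence of four kinds of instruction.
\begin{itemize}
\item \textsc{Move} displaces the active lines from rest to rest along a common time profile. If the largest displacement is $d$, it takes time $\tmv(d)=2\sqrt{d/a}$, as in~\cite{zap}. The instruction lists only the lines that move.
\item \textsc{Pick} switches lines on. Every static atom at an intersection of active lines becomes mobile. It takes time $\ttr$.
\item \textsc{Drop} switches lines off. Every atom on them is released, and must lie over an empty SLM trap. It takes time $\ttr$.
\item \textsc{Pulse} applies a gate to every two atoms in the entanglement zone, static or mobile, that are within distance $R$. It takes time $\tcz$.
\end{itemize}
The execution time $T$ is the sum of the durations. For a constant $\delta>0$, every program must obey three rules.
\begin{enumerate}
\item[(R1)] Parallel active lines stay at least $\delta$ apart, so they never cross. Any two atoms also stay at least $\delta$ apart.
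\item[(R2)] Every intersection, loaded or empty, stays at least $\delta$ from every static atom, except an atom it is transferring.
\item[(R3)] At a pulse, each atom is inside the entanglement zone or at least $\delta$ from it. Inside the zone, each atom has at most one other within distance $R$, and no distance lies strictly between $R$ and $R+\delta$.
\end{enumerate}
Our construction uses $\delta=2$ and $R=4$. Our lower bounds hold for any positive constants $\delta$ and $R$, and use (R2) only at a \textsc{Pick}.

\subsection{Zoned Architecture}

For powers of two $w$ and $h$, the array $\mathcal A(w,h)$ has the following traps, where $0\le u<w$.
\begin{itemize}
\item The storage zone has rows at $y=-10-6j$ for $0\le j<h$, with traps at $x=12u$ and $x=12u+6$.
\item The entanglement zone has rows at $y=6j$ for $0\le j<2h$, with traps at $x=12u$ and $x=12u+4$.
\end{itemize}
No spacing is smaller than its counterpart in ZAP. The two traps of a row with the same $u$ form a \emph{cell}. The array has three \emph{banks} of $wh$ cells each: the storage bank, and two work banks formed by the lower and upper halves of the entanglement zone. Within a bank, the cell in column $u$ and row $v$, counted from the bottom, has \emph{address} $uh+v$.

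We use a nested family $\mathcal A_i=\mathcal A(w_i,h_i)$ for $i\ge1$, where
\begin{equation}
h_i=2^{\max\{0,\lfloor\varphi(i)\rfloor\}},\qquad w_i=2^i/h_i,
\end{equation}
and $\varphi(i)=(i-2\log(i+1))/3$. The function $\varphi$ exceeds $-1/2$ and is negative at $i=1,2$. From $i=2$ on, it increases by less than one per step. Hence $h_i$ and $w_i$ are nondecreasing, so $\mathcal A_i\subseteq\mathcal A_{i+1}$. Also $h_i=\Theta(2^{\varphi(i)})$, which gives
\begin{equation}\label{eq:shape}
i\,h_i+\sqrt{w_i}=O(F(2^i)).
\end{equation}
Let $S_i$ be the storage bank of $\mathcal A_i$; it has $2^{i+1}$ traps. The processor is $\mathcal A_\nu$, where $\nu\ge1$ is the least integer with $2^\nu\ge N/2$. It has $6\cdot2^\nu\le6N$ traps and area $O(N)$.

\section{Fidelity Analysis}\label{sec:fid}

With single-qubit gates omitted, the fidelity model of~\cite{zap} is
\begin{equation}\label{eq:fid}
f=f_2^{\,G}\;f_{\mathrm{xtalk}}^{\,\Nx}\;f_{\mathrm{tr}}^{\,\Ntr}\prod_q e^{-t_q/T_2}.
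\end{equation}
The three base fidelities lie in $(0,1)$. The count $\Nx$ records exposures of unpaired atoms to a pulse, and $\Ntr$ records pick-ups and drops of individual atoms. We take $t_q$ to be $T$ minus the duration of the gates and transfers of atom $q$. Thus an atom dephases while it is carried, as in~\cite{neat}. Exempting that time could only improve the fidelity of our programs, but our lower bounds on fidelity loss do use this convention.

\begin{lemma}\label{lem:fid}
Every program has $-\ln f=\Theta(NT)$.
\end{lemma}
\begin{proof}
By definition, $NT=\sum_q t_q+\Ntr\ttr+2G\tcz$. Each term on the right is a constant multiple of a term of $-\ln f$. The remaining term of $-\ln f$ is proportional to $\Nx$, and $0\le\Nx\le NT/\tcz$.
\end{proof}

Minimizing time therefore minimizes the fidelity exponent up to a constant. In particular, at large $N$ it can pay to spend more transfers to save time.

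\section{CORAL Compiler}\label{sec:comp}

The compiler is built on two operations. Each acts on disjoint pairs of traps in a storage bank. \textsc{Entangle} applies a gate to each pair of atoms and returns them to their traps. \textsc{Exchange} interchanges the contents of the two traps of each pair, either of which may be vacant.

\subsection{Qubit Scheduling}

As in ZAP, each gate is put in the earliest stage allowed by its predecessors. This takes linear time and gives $L$ stages with $m_1,\dots,m_L$ gates. For a CZ-only circuit on a 3-regular graph we instead color the edges greedily, which gives $L\le5$.

\subsection{Qubit Mapping and Placement}

\textbf{Initial mapping.} The qubits occupy any distinct traps of the storage bank. No optimization is needed.

\textbf{Stage-wise placement.} The two atoms of a pair reach a common cell by agreeing on an address one digit at a time. Consider $\mathcal A(w,h)$ with $wh=2^i$, and let $1\le k\le i$. Cut the $i$ address bits into $k$ nonempty consecutive \emph{digits} of at most $\lceil i/k\rceil$ bits each, with the most significant digit first. The next lemma is the classical edge-coloring argument for rearrangeable networks~\cite{benes}, stopped at the middle layer.

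\begin{lemma}\label{lem:place}
Given $m$ disjoint pairs of atoms in a bank, one can compute in time $O(mi)$ a sequence of $k$ address updates with these properties. Update $j$ changes only digit $j$. After each update, at most two of the atoms share any address. After update $k$, the atoms of each pair share an address.
\end{lemma}
\begin{proof}
Regard the cells as vertices and the pairs as edges, with loops allowed. Degrees are at most two, so the components are paths and cycles. Orient each component consistently. Each pair now has a \emph{tail} atom and a \emph{head} atom. We maintain two invariants: each address has at most one tail and at most one head, and after update $j$ the atoms of each pair agree in their first $j$ digits.

Suppose digit $j$ has $b$ bits. Group together the addresses that differ only in this digit. Form a bipartite multigraph with one copy of each group on each side, and for each pair an edge from the group of its tail to the group of its head. A group has $2^b$ addresses, so degrees are at most $2^b$.

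Color the edges properly with $2^b$ colors, and set digit $j$ of both atoms of each pair to the color of its edge. Tails in one group receive different digits, and so do heads. Both invariants are preserved.

The coloring comes from Euler splitting~\cite{gabow}. By following trails, orient the edges in linear time so that in-degree and out-degree differ by at most one at each vertex. The left-to-right edges and the right-to-left edges then form two graphs of degree at most $2^{b-1}$. Recursing, with isolated vertices omitted, takes time $O(mb)$. The values of $b$ sum to $i$.
\end{proof}

Here and below, items are grouped using tables of size $O(N)$ that are allocated once. Only the entries used are cleared afterwards.

\textbf{Look-ahead placement.} A small stage should not pay for the width of the whole array. We therefore bring the qubits of upcoming stages into a small subarray in advance. A \emph{segment} $\sigma$ is an interval of stages. Let $g(\sigma)$ be its number of gates, and for nonempty $\sigma$ let
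\begin{equation}
i(\sigma)=\min\{\nu,\lceil\log 2g(\sigma)\rceil\}.
\end{equation}
CORAL calls Alg.~\ref{alg:run} on the segment of all stages. Operations in $\mathcal A_i$ use one-bit digits, that is, $k=i$.

\begin{algorithm}[t]
\footnotesize
\caption{\textsc{Run}$(\sigma)$: Look-Ahead Placement}\label{alg:run}
\begin{algorithmic}[1]
\Require All atoms are in storage, and the qubits of $\sigma$ lie in $S_{i(\sigma)}$
\State $i\gets i(\sigma)$
\State Split $\sigma$ into a prefix $\sigma_1$, one stage $\ell$ and a suffix $\sigma_2$, with $g(\sigma_1),g(\sigma_2)\le g(\sigma)/2$
\For{$s=1,2$}
  \If{$\sigma_s$ is nonempty}
    \State Pair each qubit of $\sigma_s$ outside $S_{i(\sigma_s)}$ with its own trap of $S_{i(\sigma_s)}$ that holds no qubit of $\sigma_s$
    \State \textsc{Exchange} these pairs in $\mathcal A_i$
    \State \textsc{Run}$(\sigma_s)$
  \EndIf
  \If{$s=1$}
    \State \textsc{Entangle} the pairs of stage $\ell$ in $\mathcal A_i$
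  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

We also use a \emph{flat mode}, which has no look-ahead. It calls \textsc{Entangle} once per stage on a single array $\mathcal A(w,h)$ with $wh=2^\nu$, and leaves $w$ and $k$ as parameters.

\subsection{Qubit Routing}

The router has a single primitive, a \emph{pass}, which translates an arbitrary set of atoms from one bank to another. It uses the parking shifts of earlier zoned compilers~\cite{zac,zap}. Let $\tau=2\ttr+6\,\tmv(8)$.

\begin{lemma}\label{lem:pass}
Let $U$ be a set of atoms in one bank of $\mathcal A(w,h)$, and fix integers $(d_x,d_y)$. Suppose each atom of $U$ in cell $(u,v)$ is assigned its own empty trap in cell $(u+d_x,v+d_y)$ of a second bank. Suppose also that two atoms from the same cell keep their left-to-right order. Then $U$ can be moved to these traps in time at most
\[
h\tau+\tmv(12|d_x|).
\]
Each atom of $U$ is transferred twice, and no other atom is touched. The instructions are generated in time $O(|U|)$.
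\end{lemma}
\begin{proof}
For each cell column $u$ that meets $U$, use a left and a right AOD column. They are \emph{parked} at $12u-2$ and $12u+8$, respectively. An AOD row is \emph{parked} when it lies $3$ above a trap row. A parked line is at least $2$ from every trap, so all its intersections satisfy (R2).

\emph{Loading.} Treat the rows that meet $U$ one at a time.
\begin{enumerate}
\item Align the left column with each atom of $U$ in a left trap of this row, and the right column with each one in a right trap. Park all other columns.
\item Switch on an AOD row on this trap row.
\item Raise that AOD row by $3$, which parks it.
\end{enumerate}
For the first row, the columns are switched on together with the row, already aligned. In step 1 all active rows are parked. Step 2 captures exactly the atoms of $U$ in this row. In step 3 each intersection of the moving row is on a parked column or is leaving its own vacated trap, at least $3$ from all other traps.

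\emph{Transport.} Park all columns. Shift them by $12d_x$ while the rows are parked. The columns are then parked again. Shift the rows to the parked positions above their target rows, a distance of less than $18h$.

\emph{Unloading.} For each AOD row, align the columns that carry its atoms with their target traps and park the others. Lower the row by $3$ and switch it off. The targets are empty, so (R2) holds as in loading. The columns are switched off with the last row.

We check (R1). Relative to their cell, the two columns stay in $[-2,8]$, and these intervals are $2$ apart for adjacent cells. Traps have offsets $0$, $4$ or $6$, so either column can reach any trap while the other is parked at least $2$ away. When both are aligned, they are on distinct traps in the correct order. During a move, each gap is a convex combination of its initial and final values. Active rows are always at least $3$ apart. The separation of atoms follows from that of the lines and from (R2).

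The pass uses at most $2h$ transfer instructions, at most $4h$ moves of length at most $8$, and two long moves. Since $\tmv(18h)\le2h\,\tmv(8)$, the time bound follows. An alignment changes only the columns used by the current and previous rows, so the output has size $O(|U|)$.
\end{proof}

If the array is a subarray of a larger one, all intersections stay at least $4$ from the traps outside it. Atoms stored there are unaffected.

\begin{lemma}\label{lem:stage}
Let $wh=2^i$, $1\le k\le i$ and $\beta=2^{\lceil i/k\rceil}$, and let the entanglement zone be empty. \textsc{Entangle} on $m$ pairs in $\mathcal A(w,h)$ takes time at most
\begin{equation}\label{eq:stage}
8\beta\bigl(kh\tau+3.5\,\tmv(12w)\bigr)+\tcz .
\end{equation}
It transfers each paired atom $4k$ times and causes no crosstalk. \textsc{Exchange} takes at most $3h\tau$ more time and four more transfers per atom. Both operations leave other atoms untouched and compile in time $O(mi)$.
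\end{lemma}
\begin{proof}
Carry out the updates of Lemma~\ref{lem:place}. The first takes the paired atoms from storage to a work bank. Each later one takes all of them to the other work bank, which is empty.

Within an update, use one pass for each displacement vector that occurs. At most two atoms enter any cell. If they arrive in the same pass, they come from the same cell and can keep their order. Otherwise each takes a free trap. So Lemma~\ref{lem:pass} applies.

If digit $j$ has $b'$ column bits and $b''$ row bits, the number of displacement vectors is at most $(2^{b'+1}-1)(2^{b''+1}-1)<4\beta$. Update $j$ fixes at least the top $j-1$ address bits, so $|d_x|\le w/2^{j-1}$. Since $\sum_{j\ge1}2^{-(j-1)/2}<3.5$, all updates together take time at most $4\beta(kh\tau+3.5\,\tmv(12w))$.

Each pair now fills a cell, and the entanglement zone holds no other atom. Paired atoms are $4$ apart and other distances are at least $6$, so (R3) holds. Apply one pulse. Then run the preceding instructions backwards, with \textsc{Pick} and \textsc{Drop} interchanged. This proves~\eqref{eq:stage}.

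For \textsc{Exchange}, replace the pulse by three passes with zero displacement. The first takes all left atoms to the right traps of the other work bank. The second takes all right atoms to the left traps there. The third brings all atoms back. The reversed instructions then deliver each atom to its partner's storage trap. A vacancy is routed as an imaginary atom, since deleting an atom cannot violate a rule.
\end{proof}

\section{Evaluation Setup}\label{sec:setup}

\subsection{Benchmarks}

The main upper bound holds for every circuit. For lower bounds we use two families, with $N$ even.

\subsubsection{Random 3-Regular Circuits}
There is one gate for each edge of a uniformly random simple 3-regular graph, and the gates may be applied in any order. Random 3-regular graphs are the scalability benchmark of~\cite{zap}.

\subsubsection{Random Layered Circuits}
The stages are independent uniformly random perfect matchings $\Pi_1,\dots,\Pi_L$, separated by Hadamard gates. A program must respect the order on each qubit, but it may split or overlap stages.

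We say \emph{with high probability} (w.h.p.) for a probability that tends to one as $N\to\infty$.

\begin{lemma}\label{lem:graph}
Let $\Gamma$ be a uniformly random simple 3-regular graph, or the multigraph formed by three independent uniformly random perfect matchings.
\begin{enumerate}
\item[(a)] W.h.p., at least $|U|/20$ edges leave every vertex set $U$ with $|U|\le N/2$, and at most $N/1000$ edges repeat an earlier edge.
\item[(b)] For each fixed set $E$ of vertex pairs, $\Pr[E\subseteq\Gamma]=O((6e/N)^{|E|})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Friedman's theorem states that, in both models and for each fixed $\epsilon>0$, the second adjacency eigenvalue satisfies $\lambda_2\le2\sqrt2+\epsilon$ w.h.p.~\cite{friedman,bordenave}. So w.h.p.\ $\lambda_2\le2.9$. The Rayleigh bound, applied to the centered indicator of $U$, shows that at least $(3-\lambda_2)|U|(N-|U|)/N\ge|U|/20$ edges leave $U$. The expected number of repeated edges is $O(1)$, and Markov's inequality gives the second claim.

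(b) A random perfect matching on $n$ points contains $j$ given disjoint pairs with probability $1/((n-1)(n-3)\cdots(n-2j+1))$. The geometric mean of these $j$ factors is at least that of $1,3,\dots,n-1$, which is at least $((n/2)!)^{2/n}\ge n/(2e)$. So the probability is at most $(2e/n)^j$.

For three matchings, sum over the $3^{|E|}$ assignments of pairs to matchings. For the simple graph, use the configuration model. It has $n=3N$ points and nine point pairs per vertex pair. It is simple with probability tending to $e^{-2}$, and is uniform when conditioned on being simple~\cite{bollobas}.
\end{proof}

\subsection{Baseline}

We compare with the provable protocols of~\cite{const,xu} and with two classes of compilers. A compiler is \emph{compact} if it uses a field of view $W=O(\sqrt N)$, as on a near-square array of area $O(N)$. It is \emph{direct} if it uses $O(1)$ transfers per gate. A compiler is direct whenever it carries an atom to its gate, and away afterwards, in a bounded number of trips. This is the design of ZAP and of~\cite{zac,powermove,ids,neat}. Tab.~\ref{tab:cmp} summarizes the comparison.

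\begin{table}[t]
\centering
\caption{Time per stage on $N$ atoms. Upper bounds hold for all stages. Lower bounds, proved here, hold for random circuits.}\label{tab:cmp}
\begin{tabular}{ll}
\toprule
Method & Time\\
\midrule
Square-array protocol~\cite{const} & $O(\sqrt N\log N)$ AOD steps\\
Line protocol~\cite{xu} & $O(\sqrt N)$\\
\textbf{CORAL} & $O((N\log N)^{1/3})$\\
\midrule
Any compact compiler & $\Omega(\sqrt N\log N)$\\
Any direct compiler, any layout & $N^{1/3+\Omega(1)}$\\
Any compiler, any layout & $\Omega((N\log N)^{1/3})$\\
\bottomrule
\end{tabular}
\end{table}

\section{Evaluation Results}\label{sec:res}

\subsection{Circuit Execution Time}

\subsubsection{Arbitrary Circuits}

\begin{theorem}\label{thm:upper}
CORAL executes any circuit with stage sizes $m_1,\dots,m_L$ in time
\[
T=O\Bigl(\sum_{\ell=1}^L F(m_\ell)\Bigr),
\]
with $\Nx=0$ and $\Ntr=O(G\log^2N)$. Compilation is deterministic and takes time $O(G\log G+G\log^2N)$.
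\end{theorem}
\begin{proof}
\emph{Correctness.} Since $2G\ge N\ge2^\nu$, the first call has $i=\nu$ and its precondition holds. The split exists: take for $\ell$ the first stage at which the running gate count exceeds $g(\sigma)/2$. The required traps also exist. If $i(\sigma_s)=\nu$, no qubit has to be fetched. Otherwise $S_{i(\sigma_s)}$ has at least $4g(\sigma_s)$ traps, while $\sigma_s$ has at most $2g(\sigma_s)$ qubits.

By induction, \textsc{Run}$(\sigma)$ only permutes the contents of $S_{i(\sigma)}$. So the qubits of $\sigma$ are in that bank before each of its operations. Every stage is executed once and in order, with no crosstalk by Lemma~\ref{lem:stage}.

\emph{Time.} A call with $g$ gates performs at most three operations of its own, in an array $\mathcal A_i$ with $2^i\le4g$. By Lemma~\ref{lem:stage} with $\beta=2$ and by~\eqref{eq:shape}, they take time $O(F(g))$.

Put a call in class $j\ge0$ if $2^{j-1}<g\le2^j$. A child has at most half the gates of its parent, so calls in one class have disjoint segments. Every stage in these segments has $m_\ell\le2^j$. Hence class $j$ contains at most $2^{1-j}\sum_{\ell:\,m_\ell\le2^j}m_\ell$ calls, and
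\[
T=O\Bigl(\sum_\ell m_\ell\sum_{j:\,2^j\ge m_\ell}\frac{F(2^j)}{2^j}\Bigr).
\]
Consecutive terms of the inner sum have ratio at most $4^{1/3}/2<1$. That sum is therefore $O(F(m_\ell)/m_\ell)$, which gives the bound on $T$.

\emph{Transfers and compilation.} A child $\sigma_s$ needs an exchange only if $i(\sigma_s)<\nu$, and then the exchange has at most $2g(\sigma_s)$ pairs. Such a child has fewer than $2^\nu$ gates, so by halving each gate lies in at most $\nu$ of them. In total there are $O(G\nu)$ exchanged pairs and $G$ entangled pairs. Each costs $O(\nu)$ transfers and $O(\nu)$ compilation time. Splitting a segment and choosing traps take time $O(g(\sigma))$, and each gate lies in at most $1+\log G$ segments.
\end{proof}

For example, a circuit with a bounded number of gates per stage runs in constant amortized time per gate, however many qubits it has.

\subsubsection{A Lower Bound for All Layouts}

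A short program confines most atoms to a small box. Few AOD lines cross a small box, so each instruction makes few distinguishable choices there. A random graph, however, takes many choices to specify. The next lemma makes this precise.

\begin{lemma}\label{lem:lower}
Fix $\kappa\ge3/2$, and let $\Gamma$ be as in Lemma~\ref{lem:graph}. W.h.p., the following holds for every instruction sequence on $N$ atoms, from any state and on any layout. Suppose the sequence applies all but at most $10^{-4}N$ edges of $\Gamma$, applies at most $\kappa N$ gates in total, and has field of view $W$. Put $\rho=\Ntr/N+2\kappa$. Then its duration is
\[
T=\Omega\bigl(B(N,W)\,N^{1/(300\rho)}\bigr).
\]
\end{lemma}
\begin{proof}
We may assume that $\Gamma$ satisfies Lemma~\ref{lem:graph}(a).

\emph{Step 1: most atoms stay in a small box.}
A move of duration $t$ changes a coordinate by at most $at^2/4$. So each coordinate of each atom stays within $D=aT^2/4$ of its initial value. The ends of an applied edge thus have initial $x$-coordinates within $\Delta=2D+R$.

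Let $x_0$ be a median initial $x$-coordinate and let $K=30000$. For $0\le j<K$, let $U_j$ be the set of atoms that start at $x>x_0+j\Delta$. Each $U_j$ has size at most $N/2$, and each applied edge leaves at most one of these sets. So for some $j$ the number of edges leaving $U_j$ is at most
\[
\frac{3N}{2K}+10^{-4}N=1.5\cdot10^{-4}N.
\]
By expansion, $|U_j|\le0.003N$.

Repeat this in the other three directions. After discarding at most $0.012N$ atoms, the remaining \emph{core} atoms stay in a square of side $2K\Delta+2D$. They also stay in the field of view. Cover their positions by an $M\times M$ mesh of half-open squares of side $\delta/10$. Since $T\ge\tcz$, we may take
\begin{equation}\label{eq:M}
M=O(\min\{T^2,W\}).
\end{equation}
Distinct atoms lie in distinct squares, so $M^2\ge0.98N$. Let $E$ be the set of distinct pairs of core atoms that are applied edges of $\Gamma$. Then
\[
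|E|\ge(1.5-0.036-0.0001-0.001)N\ge1.46N.
\]

\emph{Step 2: a short description of $E$.}
Call each \textsc{Pick}, \textsc{Drop} or \textsc{Pulse} an \emph{event}. The number $P$ of events is $O(T)$. In the rest of the proof, a line is \emph{loaded} if it carries a core atom. By (R1), parallel loaded lines have distinct mesh coordinates, so there are at most $M$ in each direction. The \emph{rank} of a loaded line is its position in their order. A line is \emph{involved} in an event if it carries a core atom that is transferred or receives a gate in that event.

The description starts with the set of core atoms, their initial squares, and whether each is static or mobile. It also gives the rectangle of mesh squares that meet the entanglement zone, and the type of each event. Then, for each event and each of the two directions, it gives three subsets of $\{1,\dots,M\}$:
\begin{itemize}
\item $X$, the mesh coordinates of the involved lines;
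\item $I$, their ranks, taken after the event for a \textsc{Pick} and before it otherwise;
\item $J\subseteq I$, the lines that become loaded (for a \textsc{Pick}) or are switched off (for a \textsc{Drop}). For a \textsc{Pulse}, $J$ is empty.
\end{itemize}
Sorting $X$ and $I$ matches coordinates to ranks.

A decoder maintains the square of each static core atom and the two ranks of each mobile one. The initial squares determine this state. Moves do not change it, because lines do not cross. Events are decoded as follows.

At a \textsc{Pick}, the captured core atoms are exactly the static ones whose two mesh coordinates lie in the respective sets $X$. Indeed, such an atom shares a square with an intersection, so (R2) forces its capture. Its ranks are read from $I$. The previously loaded lines take, in order, the ranks outside $J$.

At a \textsc{Drop}, the released core atoms are those with at least one line in $J$. Both lines of such an atom are involved, so its square is known. The decoder then deletes the lines that are no longer loaded and renumbers the rest.

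At a \textsc{Pulse}, the decoder knows the squares of all static core atoms, and of all mobile ones whose two lines are both involved. These include every core atom that receives a gate. By (R3), an atom is in the zone exactly when its square meets the zone. Distances between square centers are accurate to within $0.15\delta$. So by (R3) again, two atoms in the zone receive a gate exactly when their centers are within $R+\delta/2$.

The decoder thus lists all gates between core atoms. The list has at most $\kappa N$ entries, and at most $\kappa N$ further bits select $E$ from it. The decoder never uses the positions of the SLM traps.

\emph{Step 3: counting descriptions.}
Put $z=N^{-0.01/\rho}$ and $Q=0.005\,z^{-1}N\ln N$. We count the descriptions with
\begin{equation}\label{eq:small}
M\le N^{0.68}\quad\text{and}\quad PM\le Q.
\end{equation}
Since $M^2\ge0.98N$, these have $P\le N$ for large $N$, and so $\Ntr\le N^2$. There are thus polynomially many triples $(M,P,\Ntr)$. Fix one.

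The initial squares have at most $M^{2N}\le N^{1.36N}$ values. Collected over all events, each of the six kinds of set is a subset of $\{1,\dots,P\}\times\{1,\dots,M\}$. It has at most $\Ntr+2\kappa N=\rho N$ elements. As $z\le1$, the number of such subsets is at most
\[
\sum_{s\le\rho N}\binom{PM}{s}\le z^{-\rho N}(1+z)^{PM}\le N^{0.015N}.
\]
All other parts of the description have $e^{O(N)}$ values. So at most $e^{O(N)}N^{1.45N}$ sets $E$ have a description satisfying~\eqref{eq:small}, and this family does not depend on $\Gamma$. By Lemma~\ref{lem:graph}(b), the probability that $\Gamma$ contains a member with at least $1.46N$ pairs is at most
\[
e^{O(N)}N^{1.45N}(6e/N)^{1.46N}=o(1).
\]

\emph{Step 4: conclusion.}
W.h.p., every sequence under consideration violates~\eqref{eq:small}. If $PM>Q$, then~\eqref{eq:M} and $P=O(T)$ give $T^3=\Omega(Q)$ and $TW=\Omega(Q)$. These imply the claim. If $M>N^{0.68}$, then $T=\Omega(N^{0.34})$ and $W=\Omega(N^{0.68})$. In that case $B(N,W)=O((N\log N)^{1/3})$, and the claim follows from $\rho\ge3$ and $1/3+1/900<0.34$.
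\end{proof}

\subsubsection{Random 3-Regular Circuits}

\begin{theorem}\label{thm:cubic}
There is a constant $C_0$ for which the following hold.
\begin{enumerate}
\item[(a)] Let $W\ge C_0\sqrt N$ and $r\ge12$. Flat mode executes the gates of any 3-regular graph with field of view $W$, no crosstalk, at most $r$ transfers per atom, and
\[
T=O\bigl(B(N,W)\,N^{24/r}\bigr).
\]
\item[(b)] For a random 3-regular circuit, w.h.p., for all $W$ and $r$, every program on any layout with field of view $W$ and $\Ntr\le rN$ has
\[
T=\Omega\bigl(B(N,W)\,N^{1/(300(r+3))}\bigr).
\]
\end{enumerate}
With no limit on $W$ or $r$, the optimal time is w.h.p.\ $\Theta((N\log N)^{1/3})$.
\end{theorem}
\begin{proof}
(a) Let $n=2^\nu$. Take $w$ to be the largest power of two not exceeding $\min\{n,(n\nu)^{2/3},W/12\}$, and let $h=n/w$. Then
\[
h\le2\max\{1,(n/\nu^2)^{1/3},12n/W\}.
\]
Hence $\nu h+\sqrt w=O(B(N,W))$. The atoms stay in a $12w\times19h$ rectangle, which fits in the field of view if $C_0$ is large enough.

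Take $k=\min\{\nu,\lfloor r/12\rfloor\}$. Each atom has three gates, so it is transferred $12k\le r$ times. Either $k=\nu$ and $\beta=2$, or $k\ge r/24$ and $\beta\le2N^{24/r}$. Apply Lemma~\ref{lem:stage} to each of the at most five stages.

(b) This is Lemma~\ref{lem:lower} with $\kappa=3/2$. For the final statement, combine it with (a) at $W=\infty$ and $r=12\nu$.
\end{proof}

The theorem also shows that $\Theta(\log N)$ transfers per atom are necessary and sufficient to come within a constant factor of the optimal time.

\subsubsection{Random Layered Circuits}

\begin{theorem}\label{thm:deep}
For a random layered circuit with $L\ge3$, w.h.p.\ uniformly in $L$, every program on any layout with field of view $W$ has $T=\Omega(L\,B(N,W))$.
\end{theorem}
\begin{proof}
We find $\Omega(L)$ disjoint pieces of the program to which Lemma~\ref{lem:lower} applies. Let $\varepsilon=10^{-5}$, and fix an integer $p\ge1$ with $(p+1)2^{-\varepsilon p}\le1/2$.

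Call a set of qubits \emph{balanced} if its size lies in $[2\varepsilon N,(1-2\varepsilon)N]$. Call it \emph{closed} under a matching if it is a union of pairs of that matching. A fixed balanced set of even size $s$ is closed under a random matching with probability
\[
\binom{N/2}{s/2}\Big/\binom Ns\le\binom{N/2}{s/2}^{-1}\le2^{-\varepsilon N}.
\]
Say that $p$ consecutive stages \emph{mix} if there is no weakly decreasing chain of $p$ balanced sets, each closed under the corresponding stage. There are $(p+1)^N$ chains of $p$ nested sets. So any given $p$ consecutive stages mix with probability at least $1-2^{-N}$.

A \emph{window} consists of stages $j,j+1,j+2$, where $j\equiv1\pmod{p+2}$ and $j+2\le L$. There are $V\ge L/(3(p+2))$ windows. Write $j'=j+p+2$ and $\kappa=6(p+2)$. A window is \emph{good} if its three matchings satisfy Lemma~\ref{lem:lower} and, unless it is the last window, stages $j+3,\dots,j'$ mix. Each window is good w.h.p. By Markov's inequality, w.h.p.\ at least half of the windows are good.

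Now fix any program. Let $s_j$ be the first pulse after which at least $\varepsilon N$ gates of stage $j$ have been applied. The \emph{piece} of window $j$ starts with $s_j$ and ends just before $s_{j'}$. For the last window it runs to the end of the program. The pieces are disjoint.

Consider a good window. Before its piece, fewer than $\varepsilon N$ gates of stage $j$ are applied. By the order on each qubit, the same holds for stages $j+1$ and $j+2$.

If the window is not the last, let $Y_t$ be the set of qubits whose stage-$t$ gate is applied at or before $s_{j'}$. The set $Y_t$ is closed under $\Pi_t$. Moreover $Y_{j+3}\supseteq\dots\supseteq Y_{j'}$ and $|Y_{j'}|\ge2\varepsilon N$. Since these stages mix, $|Y_{j+3}|>(1-2\varepsilon)N$. Each qubit of $Y_{j+3}$ finished stage $j+2$ strictly before $s_{j'}$. So fewer than $\varepsilon N$ gates of each stage of the window come after the piece.

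The piece of a good window therefore misses at most $6\varepsilon N<10^{-4}N$ of the window's gates. The program has $LN/2\le\kappa NV/4$ gates, so at most $V/4$ pieces contain more than $\kappa N$ gates. Lemma~\ref{lem:lower} thus applies to at least $V/4$ pieces, and each takes time $\Omega(B(N,W))$.
\end{proof}

\begin{corollary}\label{cor:worst}
Let $G\ge L\ge3$. Over circuits with $L$ stages and at most $G$ gates, the worst-case optimal execution time is
\[
\Theta\Bigl(L^{2/3}\bigl(G\log(2G/L)\bigr)^{1/3}\Bigr),
\]
and CORAL attains this bound.
\end{corollary}
\begin{proof}
The expression is $LF(G/L)$. The upper bound follows from Theorem~\ref{thm:upper}, since $F$ is increasing and concave. For the lower bound, take a random layered circuit on $N=2\lfloor G/L\rfloor$ qubits. If $N$ exceeds a suitable constant, Theorem~\ref{thm:deep} applies with positive probability. Otherwise $F(G/L)=O(1)$, and the circuit needs $L$ pulses.
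\end{proof}

\subsection{Fidelity Performance}

\begin{corollary}\label{cor:fid}
On every circuit, CORAL has $-\ln f=O(N\sum_\ell F(m_\ell))$. On a random 3-regular circuit, the following hold w.h.p.
\begin{enumerate}
\item[(a)] CORAL has $-\ln f=\Theta(N^{4/3}\log^{1/3}N)$, which is optimal up to a constant.
\item[(b)] For every compact compiler, both $T$ and $-\ln f$ are larger by a factor $\Omega(N^{1/6}\log^{2/3}N)$.
\item[(c)] For every direct compiler, on any layout, both are larger by a factor $N^{\Omega(1)}$. The exponent depends on its number of transfers per gate.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Lemma~\ref{lem:fid} with Theorems~\ref{thm:upper} and~\ref{thm:cubic}(b). Use $W=O(\sqrt N)$ for (b) and $r=O(1)$ for (c).
\end{proof}

By (c), better placement or batching cannot close the gap for a direct compiler, even on our array. The extra transfers in CORAL cost little by comparison. They add $O(N\log N)$ to $-\ln f$ on this benchmark in flat mode, which is of lower order than the decoherence term.

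\subsection{Classical Compilation Efficiency}

The worst-case bounds stated for ZAP are $O(N^3)$ for initial mapping and a quadratic routing cost in the number of moves of each stage~\cite{zap}. CORAL builds no conflict graph, because the moves of a pass are compatible by construction. It compiles in near-linear time by Theorem~\ref{thm:upper}. Flat mode compiles in time $O(G\log N)$ by Lemma~\ref{lem:stage}. On the 3-regular benchmark, the bound thus falls from $O(N^3)$ to $O(N\log N)$.

\subsection{Hardware Parameter Sensitivity}

The exponent $1/3$ depends on acceleration-limited motion. Suppose the lines also have a speed limit $v$, so that a move takes time $\Theta(\sqrt{d/a}+d/v)$. The optimum for random 3-regular circuits is then w.h.p.\ $\Theta(\sqrt{N\log N})$.

For the upper bound, a pass now takes time $O(h+|d_x|)$. Flat mode with $k=\nu$ therefore takes time $O(\nu h+w)$ per stage, and we choose $w=\Theta(\sqrt{N\log N})$. For the lower bound, Step 1 of Lemma~\ref{lem:lower} holds with $D=vT$, so $M=O(T)$. Steps 2 and 3 are unchanged. A violation of~\eqref{eq:small} then gives $T^2=\Omega(N\log N)$ or $T=\Omega(N^{0.68})$.

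The method thus remains optimal under a speed limit, but its proven advantage over compact compilers shrinks to a factor $\Omega(\sqrt{\log N})$.

\section{Related Work}\label{sec:rel}

Enola~\cite{enola} schedules commuting gates in a nearly optimal number of stages. NALAC~\cite{nalac}, ZAC~\cite{zac}, PowerMove~\cite{powermove} and ZAP~\cite{zap} target zoned arrays. Stade \emph{et al.}~\cite{ids} and NEAT~\cite{neat} improve their placement and routing, and NEAT reports circuits $1.6$ times shorter than ZAP's on average. Other work minimizes transfer counts~\cite{gentil} or schedules transport for structured gate patterns~\cite{dong}. Our pass takes row-by-row loading with parking from this literature.

The closest theoretical work is by Constantinides \emph{et al.}~\cite{const}. They combine hypercube routing with a counting bound to obtain $\Theta(\sqrt N\log N)$ steps on a square array. With additional site-selective transfer optics they obtain $\Theta(\log N)$ steps. Their protocol for standard transfers transports each row separately. A shift across the array then costs time of order $h\sqrt w\ge\sqrt{wh}$ for every shape, whereas a pass costs $O(h+\sqrt w)$. Our lower bound develops their counting idea. It bounds physical time for circuits, and it allows a free layout, a free initial mapping, continuous positions and gates on mobile atoms. It also accounts for the transfer budget.

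Xu \emph{et al.}~\cite{xu} permute a line by divide and conquer, and already use moves of geometrically decreasing length. Courtney~\cite{courtney} obtains logarithmic depth in matching steps on expanders, which relies on stronger transport hardware. Aoyama \emph{et al.}~\cite{aoyama} give $O(\sqrt N)$-time plans for assembling arrays of interchangeable atoms.

Our placement uses rearrangeable networks~\cite{benes} and Euler splitting~\cite{gabow}. The look-ahead recursion adapts the nested working sets of oblivious simulation~\cite{pf} and of hierarchical memory with block transfer~\cite{acs}, with a weighted-median split~\cite{mehlhorn}. To our knowledge, the cube-root execution time, its optimality over layouts and the transfer trade-off are new.

\section{Discussion and Conclusion}\label{sec:concl}

CORAL determines the worst-case cost of executing circuits with one crossed AOD under acceleration-limited motion. A stage of $m$ gates costs $\Theta((m\log2m)^{1/3})$ amortized time, and a deterministic near-linear-time compiler attains this without crosstalk. Two departures from current practice are provably necessary: the atoms must spread over much more than $\sqrt N$ trap spacings, and they must be transferred many times per gate.

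The results have limits. They are asymptotic, and the unoptimized constants of Lemma~\ref{lem:lower} make the separations effective only at extremely large $N$. We do not claim that CORAL beats tuned heuristics on present devices, where its extra transfers are costly. Optimality holds in the worst case and on random circuits, and structured circuits can be faster. The optimal array needs a field of view and a number of AOD columns of order $(N\log N)^{2/3}$; Theorem~\ref{thm:cubic} gives the price of a narrower field. Finally, the lower bounds do not cover site-selective transfers, multiple AODs, locally addressed two-qubit gates, teleportation or circuit rewriting.

Two questions remain open. One is the exact exponent of the optimal time for a fixed transfer budget. The other is the register size at which multi-step routing overtakes direct routing in practice, which will take an implementation to settle.

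\end{document}
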